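\documentclass{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\makeatletter
\let\c@equation\c@theorem
\makeatother

\begin{document}

\title[The Ore condition and torsion growth]{The Ore condition,
affiliated operators, and the growth of finite subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

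\begin{abstract}
Let $G$ be an elementary amenable group. If its finite subgroups have
bounded order, then $\CC G$ satisfies the Ore condition, the algebra
$\cU(G)$ of affiliated operators is flat over $\CC G$, and the strong
Atiyah conjecture holds. All three statements fail for the lamplighter
group, whose finite subgroups grow exponentially along $\ZZ$. We show
that, for finitely generated groups which map onto $\ZZ$, the critical
rate of growth is linear. The three statements remain true for growth
$O(n)$, and they all fail for a solvable group with growth
$n^{1+o(1)}$.

This group gives rise to a transcendental $L^2$-Betti number, although
each of its torsion elements has only finitely many conjugates. In
particular it contains no lamplighter group. The failure is caused by a
matrix over the group ring which simulates itself.
\end{abstract}

\keywords{Ore ring, affiliated operators, flat, Atiyah conjecture,
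solvable group, self-simulation}
\subjclass[2020]{Primary: 16U20; Secondary: 16S34, 20F16, 46L10}

\maketitle

\section{Notation and Terminology}

All groups are countable, and $[g,h]=ghg^{-1}h^{-1}$. We write
$\lcm(G)$ for the least common multiple of the orders of the finite
subgroups of $G$; it is $\infty$ if these orders are unbounded. The
group von Neumann algebra is $\cN(G)$, its trace is $\tr$, the algebra
of operators affiliated to it is $\cU(G)$, and the division closure of
$\CC G$ in $\cU(G)$ is $\cD(G)$.

The ring $\CC G$ satisfies the \emph{Ore condition} if for each
$r\in\CC G$ and each non-zerodivisor $s$ we can solve $sr'=rs'$ with
$s'$ a non-zerodivisor. It then has a classical ring of quotients, which
is flat over $\CC G$. Because of the involution there is no need to
distinguish left from right, either here or when we speak of the
flatness of $\cD(G)$ and $\cU(G)$.

A $p\times q$ matrix $A$ over $\cN(G)$ acts by left multiplication from
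$\ell^2(G)^q$ to $\ell^2(G)^p$. Its rank is
$\rk_G A=q-\dim_G\ker A$, where $\dim_G$ is the von Neumann dimension.
The following facts are standard \cite[Chapters 1, 6 and 8]{Lueck}. The
rank does not change when $G$ is replaced by a larger group. A square
matrix has full rank if and only if it is invertible over $\cU(G)$. The
ring $\cU(G)$ is von Neumann regular, so finitely generated submodules
of the modules $\cU(G)^q$ are closed under sums, intersections, images
and preimages. They have an additive dimension which vanishes only on
$0$, and $A\,\cU(G)^q$ has dimension $\rk_G A$.

We say that $G$ satisfies the \emph{strong Atiyah conjecture} if the
rank of every matrix over $\CC G$ lies in the additive group generated
by the numbers $1/|C|$, where $C$ runs through the finite subgroups of
$G$. We do not require $\lcm(G)<\infty$ here.

Suppose $G$ is elementary amenable and $\lcm(G)<\infty$. Then $\CC G$
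satisfies the Ore condition by Kropholler, Linnell and Moody
\cite[Theorem 1.2]{KLM}, the strong Atiyah conjecture holds by Linnell
\cite[Theorem 1.5]{Linnell93}, and $\cD(G)$ and $\cU(G)$ are flat over
$\CC G$ by Reich \cite[Theorem 9.1]{Reich}.

None of these theorems holds for the lamplighter group
$\ZZ/2\ZZ\wr\ZZ$. For the Atiyah conjecture this was found in
\cite{GZ,GLSZ}. Linnell, L\"uck and Schick \cite{LLS} showed that the
Ore condition and flatness fail for every group containing $C\wr\ZZ$
with $C\ne1$ finite. Later Austin \cite{Austin} obtained irrational
ranks, and explicit examples, solvable ones among them, were given in
\cite{Grabowski14,Grabowski16,PSZ}. All these groups are built from
wreath products with finite lamps or from their quotients.

In view of \cite{LLS}, Linnell asked which elementary amenable groups
satisfy the Ore condition \cite[Problem 2.5]{Linnell06}. One would like
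to know how much torsion the three theorems can tolerate, and whether
subgroups like the lamplighter group are the only obstacle. We measure
torsion as follows.

\begin{definition}\label{Dgrowth}
Let $G$ be a finitely generated group and let $\phi\colon G\to\ZZ$ be
an epimorphism with kernel $N$. Choose $x\in G$ with $\phi(x)=1$ and a
finite set $F\subseteq N$ with $G=\langle F,x\rangle$. Put
\[
N_n=\langle x^iFx^{-i}\mid 0\le i\le n\rangle,\qquad m(n)=\lcm(N_n).
\]
We call $m$ the \emph{torsion growth} of $(G,\phi)$.
\end{definition}

Each finite subset of $N$ lies in $x^{-c}N_{2c}x^c$ for some $c$. It
follows that another choice of $x$ and $F$ gives a function $m'$ with
$m'(n)\le m(n+c')$ for a constant $c'$. For the lamplighter group we
have $m(n)=2^{n+1}$, whereas $m$ is bounded exactly when
$\lcm(G)<\infty$.

\section{Results, and the proof for linear growth}

We shall prove two theorems. In the first, the hypothesis on the groups
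$N_n$ is automatic for elementary amenable $G$, by Linnell's theorem.

\begin{theorem}\label{Tlinear}
Let $G$ be a finitely generated group with an epimorphism onto $\ZZ$
whose torsion growth satisfies
\[
\liminf_{n\to\infty} m(n)/n<\infty .
\]
Suppose that each $N_n$ satisfies the strong Atiyah conjecture. Then so
does $G$. If in addition $G$ is amenable, then $\CC G$ satisfies the Ore
condition, its classical ring of quotients is $\cD(G)$ and is von
Neumann regular, and $\cD(G)$ and $\cU(G)$ are flat over $\CC G$.
\end{theorem}

The second theorem shows that $n$ cannot be replaced by
$n^{1+\varepsilon}$ for any of these conclusions.

\begin{theorem}\label{Tsharp}
There is a finitely generated solvable group $G$ of derived length at
most $3$, with an epimorphism onto $\ZZ$, such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item For every $\varepsilon>0$ we have $m(n)\le n^{1+\varepsilon}$ for
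all large $n$.
\item The torsion elements of $G$ form a subgroup, which is a direct sum
of finite elementary abelian $2$-groups, each normal in $G$.
\item $\CC G$ does not satisfy the Ore condition, and neither $\cD(G)$
nor $\cU(G)$ is flat over $\CC G$.
\item There is an $8\times8$ matrix $A$ over $\ZZ G$ for which
$\dim_G\ker A$ is transcendental.
\end{enumerate}
\end{theorem}

By (ii) every torsion element of $G$ has finitely many conjugates, so
$G$ contains no wreath product $C\wr\ZZ$ with $C\ne1$ finite. In fact
even the torsion subgroup, the quotient by it and the action together do
not decide any of the three properties.

\begin{corollary}\label{Ctwins}
There are a torsion-free solvable group $\overline G$, a
$\overline G$-module $T$ which is a direct sum of finite modules, and
two finitely generated extensions $G$ and $G'$ with kernel $T$ and
quotient $\overline G$, such that the Ore condition, the flatness of the
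affiliated operators and the strong Atiyah conjecture all hold for $G'$
and all fail for $G$.
\end{corollary}

These results determine the critical exponent, but they are not a
classification in the sense of Linnell's problem. We work over $\CC$
throughout, and we do not know whether Theorem~\ref{Tlinear} extends to
some slightly superlinear rate of growth.

This section contains the proof of Theorem~\ref{Tlinear};
Theorem~\ref{Tsharp} and the corollary are proved in
Section~\ref{Ssim}. The first lemma is a well-known argument of Cheeger
and Gromov \cite{CG}, and its last part is due to Elek \cite{Elek}. For
$N\lhd G$ and a finite set $X\subseteq G/N$, let $\ell^2_X$ be the space
of vectors in $\ell^2(G)^q$ supported on the cosets in $X$. It is a
right Hilbert $N$-module. The restriction to $\ell^2_X$ of a $p\times q$
matrix $A$ over $\CC G$ is given by a finite matrix $A_X$ over $\CC N$.

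\begin{lemma}\label{Lfolner}
Let $N\lhd G$ and let $A$ be a $p\times q$ matrix over $\CC G$.
\begin{enumerate}[\normalfont(i)]
\item If $W\subseteq\ell^2(G)^q$ is a closed right $G$-invariant
subspace, then $\dim_N(W\cap\ell^2_X)\le|X|\dim_GW$.
\item If $G/N$ is amenable and $(X_i)$ is a left F\o lner sequence in
it, then
$\dim_G\ker A=\lim_i|X_i|^{-1}\dim_N\ker A_{X_i}$.
\item If $G$ is amenable, then $\ker A\cap\CC G^q$ is dense in $\ker A$.
In particular, non-zerodivisors of $\CC G$ are invertible in $\cU(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $P_X$ be the projections onto $W$ and $\ell^2_X$. The
positive contraction $P_XPP_X$ has $N$-trace $|X|\dim_GW$. It is the
identity on $W\cap\ell^2_X$ and has image in $P_XW$. Hence
\[
\dim_N(W\cap\ell^2_X)\le|X|\dim_GW\le\dim_N\overline{P_XW},
\]
which gives (i). Now let $W=\ker A$. For $w\in W$ we have
$AP_Xw=-A(1-P_X)w$. So $A$ maps $\overline{P_XW}$ to vectors supported
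on the union of the sets $gX\setminus hX$, with $g,h$ in the support of
$A$. For $X=X_i$ this union has $o(|X|)$ elements. The outer terms of
the display therefore differ by $o(|X|)$, and (ii) follows. For (iii),
take $N=1$ and let $W$ be the closure of $\ker A\cap\CC G^q$. Then (i)
and (ii) give $\dim_GW\ge\dim_G\ker A$.
\end{proof}

\begin{lemma}\label{Lexact}
Suppose that for every $p\times q$ matrix $A$ over $\CC G$ there is a
matrix $B$ over $\CC G$ with $AB=0$ and $\rk_GA+\rk_GB=q$. Then $\CC G$
satisfies the Ore condition, its classical ring of quotients is $\cD(G)$
and is von Neumann regular, and $\cD(G)$ and $\cU(G)$ are flat over
$\CC G$.
\end{lemma}

\begin{proof}
Let $r,s\in\CC G$ with $s$ a non-zerodivisor. For $A=(s)$ we must have
$B=0$, so $s$ is invertible in $\cU(G)$. For $A=(s,-r)$ the matrix $B$
has rank one, and its rows $y,z$ satisfy $sy=rz$. Since $y=s^{-1}rz$,
the row $z$ has rank one. Thus $zz^*$ is a non-zerodivisor, and
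$s(yz^*)=r(zz^*)$. So $\CC G$ has a classical ring of quotients
$Q\subseteq\cD(G)$.

Now take $A=(r)$. The image of $B$ is dense in $\ker r$, so
$\Delta=r^*r+BB^*$ is injective on $\ell^2(G)$ and hence invertible in
$Q$. It commutes with $r^*r$, and $r\Delta=rr^*r$. Therefore
$r=r(\Delta^{-1}r^*)r$. Every element of $Q$ is the product of such an
$r$ and a unit, so $Q$ is von Neumann regular. A regular subring is
division closed, so $Q=\cD(G)$. Finally $Q$ is flat over $\CC G$, and
$\cU(G)$, like every $Q$-module, is flat over $Q$.
\end{proof}

The ascending chain in the next proof is a version of the Wong sequence
of a matrix pencil \cite{Wong}. Its increments decrease and have finite
sum, so they cannot remain as large as $1/m(n)$.

\begin{proof}[Proof of Theorem \ref{Tlinear}]
Since $N_n\le N_{n+1}$, all the $m(n)$ are finite and $m(n)$ divides
$m(n+1)$. Let $A$ be a $p\times q$ matrix over $\CC G$. After
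multiplying it on the left by a power of $x$, we may write
$A=\sum_{j=0}^dx^jA_j$, where $d\ge1$ and the $A_j$ are matrices over
$\CC[x^{-c}N_{2c}x^c]$ for some $c$.

Put $M=\CC G\otimes_{\CC N}\cU(N)=\bigoplus_ix^i\otimes\cU(N)$, and for
$J\subseteq\ZZ$ let $M_J$ be the sum of the terms with $i\in J$. The map
$\tau(g\otimes u)=gx^{-1}\otimes xux^{-1}$ lowers degrees by one and
commutes with $A$. It is semilinear for a trace preserving automorphism
of $\cN(N)$, so it preserves the dimensions of right
$\cU(N)$-submodules. Consider the ascending chain
\[
Y_k=AM^q_{[-k,0]}\cap M^p_{[1,d]}\qquad(k\ge0).
\]
We claim that
\begin{equation}\label{Erec}
Y_{k+1}=\bigl(\tau Y_k+AM^q_{\{0\}}\bigr)\cap M^p_{[1,d]}.
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, let
$v\in M^q_{[-k-1,-1]}$ and $v_0\in M^q_{\{0\}}$, and suppose that
$A(v+v_0)\in M^p_{[1,d]}$. Then $Av$ has no terms of negative degree,
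and none of degree $\ge d$. So $Av\in\tau Y_k$, which proves
\eqref{Erec}.

By \eqref{Erec}, $Y_{k+2}/Y_{k+1}$ is a subquotient of
$\tau Y_{k+1}/\tau Y_k$. So the numbers $\delta_k=\dim Y_{k+1}-\dim Y_k$
are non-increasing. Their sum is at most $pd$, and therefore
$k\delta_k\to0$.

On the other hand, $\dim Y_k$ is the rank of $A$ on $M^q_{[-k,0]}$ minus
the rank of this map followed by the projection to degrees $\le0$. Both
maps are given by block matrices with blocks $0$ and $x^iA_jx^{-i}$,
where $0\le i\le k$. These are matrices over the group ring of a
conjugate of $N_{k+2c}$. Hence $m(k+2c+1)\delta_k$ is a non-negative
integer. By the hypothesis on $m$ it tends to $0$ along a subsequence.
We can therefore fix $k$ such that $Y_l=Y_k$ for all $l\ge k$.

Let $K_l$ be the kernel of $A$ on $M^q_{[-l,1]}$. The projection of
$K_l$ to degree $1$ has kernel $\tau K_{l-1}$ and image
$\{v\in M^q_{\{1\}}\mid Av\in Y_l\}$. This image is the same for all
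$l\ge k$. So for $l>k$ we have
\begin{equation}\label{Eker}
K_l=K_k+\tau K_{l-1},\qquad
\dim K_l-\dim K_{l-1}=\dim K_{k+1}-\dim K_k .
\end{equation}
By Lemma~\ref{Lfolner}(ii),
\[
\dim_G\ker A=\lim_{l\to\infty}\frac{\dim K_l}{l+2}
=\dim K_{k+1}-\dim K_k\in\frac1{m(k+2c+2)}\ZZ .
\]
This proves the strong Atiyah conjecture for $G$.

Now let $G$ be amenable. The module $K_k$ is the kernel of a matrix over
$\CC H$, where $H$ is a conjugate of some $N_n$. By
Lemma~\ref{Lfolner}(iii), finite families of kernel vectors with entries
in $\CC H$ have rank arbitrarily close to $\dim K_k$. These ranks lie in
$m(n)^{-1}\ZZ$, so one such family generates $K_k$. Its members are
vectors in $\CC G^q$ annihilated by $A$. Let $B$ be the matrix which has
them as columns.

By \eqref{Eker}, $K_l$ is generated by the columns of the matrices
$Bx^{-i}$ with $0\le i\le l-k$. Lemma~\ref{Lfolner}(i), applied to the
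closure of the image of $B$, gives $\rk_GB\ge(\dim K_l)/(l+2)$. Letting
$l\to\infty$ we obtain $\rk_GB\ge\dim_G\ker A$, and equality holds
because $AB=0$. Now apply Lemma~\ref{Lexact}.
\end{proof}

\section{A matrix which simulates itself}\label{Ssim}

As in the work of Austin \cite{Austin} and Grabowski
\cite{Grabowski14}, we regard a matrix over a group ring as a machine
which reads a character of an abelian normal subgroup. In our group all
that it can read directly is a periodic pattern. We use this pattern as
a program, which makes the machine compute some commutators. These lie
in further finite normal subgroups, and so give access to new patterns.
The program then runs a copy of the machine itself on one of the new
patterns, at a much larger scale, and the process repeats. The idea of
self-simulation is borrowed from the theory of tilings \cite{DRS}.

The groups are a variation on a construction of P.~Hall \cite{Hall}. Let
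$\Lambda$ be the free abelian group on $x,y_1,y_2$, let
$\Lambda_0=\langle y_1,y_2\rangle$, and let $\deg\colon\Lambda\to\ZZ$ be
the exponent of $x$. Let $Z$ be a $\Lambda$-module, written
multiplicatively, with the action written as conjugation. Let
$\zeta\colon\Lambda\to Z$ be any function with $\zeta(c)=1$ whenever
$\deg c\le0$. The rule $\beta(b,bc)=b\zeta(c)b^{-1}$ extends to an
equivariant biadditive map $\beta\colon\ZZ\Lambda\times\ZZ\Lambda\to Z$.
Make $Z\times\ZZ\Lambda$ into a group by
\[
(z,f)(z',f')=(zz'\beta(f,f'),f+f'),
\]
and let $H=H(Z,\zeta)$ be its semidirect product with $\Lambda$. Then
$H/Z\cong\ZZ\wr\Lambda$. For $b\in\Lambda$ write $a_b=(1,b)$. These
elements centralize $Z$, we have $ca_bc^{-1}=a_{cb}$, and
\begin{equation}\label{Ecomm}
[a_b,a_{bc}]=b\zeta(c)b^{-1}\qquad\text{if }\deg c>0 .
\end{equation}
Note that every $\Lambda$-invariant element of $\QQ Z$ is central in
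$\QQ H$.

\begin{definition}
An \emph{automaton} $\cA$ is a finite directed graph without isolated
vertices, in which two distinct vertices are marked as \emph{source} and
\emph{sink} and each edge is labelled by an element of $\QQ H$. Loops
and multiple edges are allowed. The label of a path is the product of
the labels of its edges, from left to right. The \emph{series} of $\cA$
is
\[
|\cA|(t)=\sum_{\gamma}\operatorname{label}(\gamma)\,
t^{\operatorname{length}(\gamma)}\in\QQ H[[t]],
\]
where $\gamma$ runs through all paths from the source to the sink.
\end{definition}

Thus $|\cA|(t)$ is an entry of $(1-tU)^{-1}$, where $U$ is the labelled
adjacency matrix of $\cA$. Our first tool lets an automaton travel a
distance about $2^s$ with the help of a normal subgroup of order $2^s$.

\begin{lemma}\label{Lcounter}
Let $V\le Z$ be a submodule, identified with the additive group of
$\FF_{2^s}$, on which a power $X$ of $x$ acts as multiplication by a
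generator of $\FF_{2^s}^\times$. Let $v_1,\dots,v_{s-1}\in V$ be
linearly independent, and put
\[
R=2^s-1,\qquad \mu=\prod_{i=1}^{s-1}\frac{1+v_i}2,\qquad
E=1-2^{-s}\sum_{v\in V}v,\qquad e=E\mu .
\]
Let $w\in\QQ Z$, let $0\le k<R$, and put
$W=\prod_{i=0}^{k-1}X^iwX^{-i}$. Suppose that each label of $\cA$ is
written as $W^\delta X^{2R\epsilon}u$, where $\delta\in\{0,1\}$,
$\epsilon\in\{0,\pm1\}$ and $u$ commutes with $V$.

Then we can replace each edge by a graph with at most $17$ edges, in
such a way that the new automaton $\cA'$ satisfies
\[
E\,|\cA'|(t)=e\,|\cA|(t^L)
\]
for some $L\ge1$. One of the new edges is labelled $u$. The others have
labels $g$, $\pm\mu'g$ or $\mu'$, where $g\in\{X,X^{-1},wX\}$ and
$\mu'\in\{\mu,X^{-k}\mu X^k\}$.
\end{lemma}

\begin{proof}
The idempotent $E$ is central, and $e$ is the primitive idempotent of
$\QQ V$ belonging to the nontrivial character which kills all the $v_i$.
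Put $\mu_i=X^{-i}\mu X^i$ and $e_i=E\mu_i$ for $i\in\ZZ/R\ZZ$. Since $X$
permutes the $R$ nontrivial characters of $V$ in a single cycle, we have
$e_i\mu_j=0$ for $i\ne j$. Also $e_i\mu_i=e_i$ and $e_iX=Xe_{i+1}$.

Let $\Gamma(i,g,j)$ be a path of two edges, labelled $\mu_ig$ and
$\mu_j$, with two loops labelled $g$ and $-\mu_jg$ at the middle vertex.
Its series, multiplied by $E$, is
\[
e_i\,g\sum_{l\ge0}\bigl((1-\mu_j)g\bigr)^l\mu_j\,t^{l+2}
=e_i\,g^d\,t^{d+1}.
\]
Here $d$ is the least positive integer with $i+d\equiv j$ modulo $R$ if
$g$ is $X$ or $wX$, and with $i-d\equiv j$ if $g=X^{-1}$. Replace an
edge labelled $W^\delta X^{2R\epsilon}u$ by the concatenation of
\[
\Gamma(0,w^\delta X,k),\quad\Gamma(k,X^{-1},0),\quad
\Gamma(0,X^{\epsilon_1},0),\quad\Gamma(0,X^{\epsilon_2},0)
\]
and an edge labelled $u$, where $\epsilon_1,\epsilon_2\in\{\pm1\}$ have
sum $2\epsilon$. If $k=0$, omit the first two pieces. Since
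$(wX)^kX^{-k}=W$, the series of this graph multiplied by $E$ is
$eW^\delta X^{2R\epsilon}u\,t^L$, with the same $L$ for every edge. The
labels of $\cA$ commute with $e$, so the result follows by summing over
the paths of $\cA$.
\end{proof}

Next we describe the machine. Let $X$ be a positive power of $x$, let
$Y_i$ be a power of $y_i$, put $D=Y_1Y_2$, and let $\alpha=a_b$ for some
$b\in\Lambda_0$. Let $\pi\ge2$ be an integer, let
$\Omega=(\ZZ/\pi\ZZ)^2$, and let $\Delta\subseteq\Omega$ be the
diagonal. Suppose that $S=\{\pm1\}^\Omega$ is a submodule of $Z$, on
which $x$ acts trivially and $\Lambda_0$ acts through translations of
$\Omega$. Let $e_\omega\in\QQ S$ be the primitive idempotent of the
character $z\mapsto z(\omega)$. We assume that
\begin{equation}\label{Eshift}
e_\omega Y_1=Y_1e_{\omega+(1,0)},\qquad
e_\omega Y_2=Y_2e_{\omega+(0,1)} .
\end{equation}
For $P\subseteq\Omega$ let $z_P\in S$ be $1$ on $P$ and $-1$ elsewhere,
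and put $[P]=\frac12(1+z_P)$. Then $e_\omega[P]$ is $e_\omega$ if
$\omega\in P$, and $0$ otherwise.

The automaton $\cH$ has seven vertices and the following eighteen edges,
each with a label of the form $[P]u$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{edges}&u&P\\ \hline
\text{source}\to\text{hub}&1&\{(0,0)\}\\
\text{hub}\to\text{sink}&D^{-1}&\{(1,1)\}\\
\text{hub}\to\text{east},\ \text{hub}\to\text{west}&
 Y_1,\ Y_1^{-1}&\Delta\\
\text{loops at east, west}&Y_1,\ Y_1^{-1}&\Omega\setminus\Delta\\
\text{loops at north, south}&Y_2,\ Y_2^{-1}&\Omega\setminus\Delta\\
\text{north}\to\text{hub},\ \text{south}\to\text{hub}&1,\ 1&\Delta\\
\text{west}\to\text{north}&1&*\\
\text{east}\to\text{south (seven edges)}&
 1,\ -1,\ \frac12,\ X,\ X^{-1},\ \alpha,\ D^{-3}\alpha^{-1}D^3&*
\end{array}
\]
We call the last eight edges \emph{gates}. A \emph{program} is a choice
of a set $P\subseteq\Omega\setminus\Delta$ for each gate.

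The automata to be simulated have labels given by \emph{formulas}. A
formula is an expression built by sums and products from the following
\emph{atoms}:
\begin{itemize}
\item the elements $1$, $-1$, $\frac12$, $X^{\pm1}$, $Y_1^{\pm2\pi}$,
$Y_2^{\pm2\pi}$;
\item \emph{slots}, each of which is filled with an element of $Z$;
\item two symbols $\alpha'$ and $\alpha'^{-1}$, each of which must occur
exactly once in the whole automaton.
\end{itemize}
The \emph{size} of a formula, or of such an automaton, is the number of
occurrences of atoms in it. The \emph{shape} of the automaton is what
remains if we forget the contents of the slots.

\begin{lemma}\label{Lprogram}
Let $\cA$ be an automaton of this kind, of size $\sigma$, whose slots
contain $z_1,\dots,z_l$. Suppose that $\pi\ge640\sigma^4$. Then there
are a program, an integer $L\ge1$, elements
$b_0,b_1,\dots,b_l\in\Lambda_0$ and elements $c_1,\dots,c_l\in\Lambda$
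with $\deg c_k=k\deg X$, which have the following property. If we put
$\alpha'=a_{b_0}$, and if $\zeta(c_k)=b_k^{-1}z_kb_k$ for
$1\le k\le l$, then
\[
\Bigl(\sum_{\omega\in\Omega}e_\omega\Bigr)|\cH|(t)
=e_{(0,0)}\,t^2\,|\cA|(t^L).
\]
These data do not depend on $\zeta$, and depend on $\cA$ only through
its shape.
\end{lemma}

\begin{proof}
\emph{Removing the slots.} Replace the $k$th slot by the word
\begin{equation}\label{Eword}
\alpha_k\,X^k\beta_kX^{-k}\,\alpha_k^{-1}\,X^k\beta_k^{-1}X^{-k},
\end{equation}
where $\alpha_k^{\pm1}$ and $\beta_k^{\pm1}$ are new symbols. The size
becomes $\sigma'\le8\sigma^2$. Each symbol, and the inverse of each
symbol, occurs exactly once.

\emph{Removing the formulas.} A formula of size $n$ is the sum of the
labels of the paths through an acyclic graph with at most $n^2$ edges,
all these paths having length $n$. Indeed, for a product we concatenate
the two graphs. For a sum we put them in parallel, after lengthening
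each by edges labelled $1$; the number of edges is then at most
$n_1^2+n_2^2+n_1+n_2\le(n_1+n_2)^2$. Each occurrence of an atom labels
exactly one edge, and the remaining edges are labelled $1$.

Lengthen all these graphs so that their paths have length $\sigma'$, and
substitute them for the edges of the automaton. We obtain an automaton
$\mathcal B$ with at most $2\sigma'^2\le128\sigma^4$ edges, whose labels
are atoms or symbols. The effect on the series is to replace $t$ by
$t^{\sigma'}$.

\emph{The paths of $\cH$.} The only edge leaving the source turns
$\sum e_\omega$ into $e_{(0,0)}$. Move this idempotent through the label
of a path from left to right. By \eqref{Eshift} it becomes $e_\omega$
for a varying position $\omega\in\Omega$. The path contributes zero
unless each edge $[P]u$ is entered at a position in $P$, and in that
case the factors $[P]$ can be dropped. Gates do not change the position.

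A contributing path visits the hub only at positions $(i,i)$, where we
take $0\le i<\pi$. Consider an excursion between two consecutive visits.
It moves east or west by fewer than $\pi$ steps, passes a gate at a
position $(j,i)$ with $j\ne i$, and moves south or north until it first
reaches $(j,j)$. So there is exactly one excursion from $i$ to $j$ for
each gate whose set contains $(j,i)$. Let $d\equiv j-i$ modulo $\pi$,
with $0<d<\pi$. The label of the excursion is $Y_1^duY_2^{d-\pi}$ if it
goes east through the gate $u$, and $Y_1^{d-\pi}Y_2^d$ if it goes west.
In both cases its length is $\pi+2$.

Define its \emph{value} to be $D^i\cdot\text{label}\cdot D^{-j}$. With
$g=Y_1^jY_2^i$ the values are
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc}
&\text{east}&\text{west}\\ \hline
i<j&gug^{-1}Y_2^{-\pi}&Y_1^{-\pi}\\
i>j&Y_1^{\pi}gug^{-1}&Y_2^{\pi}
\end{array}
\]
A contributing path from the source to the sink consists of its first
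edge, a sequence of excursions leading from $0$ to $1$, and its last
edge. As the last edge carries $D^{-1}$, the label of the path is the
product of the values of the excursions. Observe that, for either choice
of $\nu\in\{1,2\}$, we can give an ascending excursion the value
$Y_\nu^{-\pi}$ and a descending one the value $Y_\nu^{\pi}$.

\emph{The program.} Number the vertices of $\mathcal B$ by
$0,1,2,\dots$, beginning with the source and the sink. Give each edge
its own three numbers $h,h+1,h+2$, larger than those of the vertices. Do
this so that, if a symbol receives $h$, then its inverse receives $h+3$.
At most $5\cdot128\sigma^4\le\pi$ numbers are needed. For each edge from
$v$ to $v'$ we allow four excursions, as follows, and we allow no
others.
\begin{itemize}
\item For the label $Y_\nu^{-2\pi}$, take
$v\to h\to h+1\to h+2\to v'$, with values
$Y_\nu^{-\pi},Y_\nu^{-\pi},Y_\nu^{-\pi},Y_\nu^{\pi}$.
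\item For the label $Y_\nu^{2\pi}$, take
$v\to h+2\to h+1\to h\to v'$, with values
$Y_\nu^{-\pi},Y_\nu^{\pi},Y_\nu^{\pi},Y_\nu^{\pi}$.
\item Otherwise take $v\to h\to h+2\to h+1\to v'$, with values
$Y_2^{-\pi}$, $gug^{-1}Y_2^{-\pi}$, $Y_2^{\pi}$, $Y_2^{\pi}$, where
$g=Y_1^2D^h$. Their product is $g_hug_h^{-1}$, with
$g_h=Y_2^{-\pi}Y_1^2D^h$.
\end{itemize}
In the last case we still have to choose the gate $u$. If the label is a
scalar or $X^{\pm1}$, let $u$ be the label. For a symbol let $u=\alpha$,
and for its inverse let $u=D^{-3}\alpha^{-1}D^3$. Since
$g_{h+3}=g_hD^3$, the two products are $g_h\alpha g_h^{-1}$ and its
inverse.

Thus every symbol has been assigned an element $a_b$ with
$b\in\Lambda_0$, and with this assignment
\[
\Bigl(\sum e_\omega\Bigr)|\cH|(t)
=e_{(0,0)}\,t^2\,|\mathcal B|\bigl(t^{4(\pi+2)}\bigr).
\]
Write $\alpha'=a_{b_0}$, $\alpha_k=a_{b_k}$ and $\beta_k=a_{b_k'}$, and
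put $c_k=b_k^{-1}b_k'X^k$. By \eqref{Ecomm} the word \eqref{Eword}
equals $b_k\zeta(c_k)b_k^{-1}$, which is $z_k$ under the stated
condition. The lemma follows, with $L=4(\pi+2)\sigma'$.
\end{proof}

We now choose $Z$. Let $p_i$ be the $i$th prime, and put
\[
s_j=p_{2j},\qquad r_j=p_{2j^{11}+1},\qquad \pi_j=p_{j^5},\qquad
R_j=2^{s_j}-1,\qquad R_j'=2^{r_j}-1 .
\]
The index $j$ runs through the integers $\ge j_0$, where $j_0\ge2$ will
be taken large. Since $p_i\asymp i\log i$, we have
\begin{equation}\label{Esizes}
s_j\asymp j\log j,\qquad \pi_j\asymp j^5\log j,\qquad
r_j\asymp j^{11}\log j .
\end{equation}
The primes $s_j$ and $r_j$ are all distinct, so the odd numbers $R_j$
and $R_j'$ are pairwise coprime. Define
\[
n_{j_0}=q_{j_0}=1,\qquad n_{j+1}=4R_jR_j'n_j,\qquad
q_{j+1}=2\pi_jq_j,\qquad X_j=x^{n_j}.
\]
Then $n_j$ is prime to $R_jR_j'$, and $q_j$ is prime to $\pi_j$. Let $Z$
be the direct sum, over $j\ge j_0$, of the following modules.
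\begin{itemize}
\item The group $S_j$ of functions $(\ZZ/\pi_j\ZZ)^2\to\{\pm1\}$. Here
$x$ acts trivially, and $y_1,y_2$ act by the translations for which
\eqref{Eshift} holds with $Y_i=y_i^{q_j}$.
\item The additive groups $V_j$ of $\FF_{2^{s_j}}$ and $V_j'$ of
$\FF_{2^{r_j}}$. Here $\Lambda_0$ acts trivially, and $x$ acts as
multiplication by a generator of the multiplicative group.
\item A group $\langle\iota_j\rangle$ of order two and an infinite
cyclic group $\langle\theta_j\rangle$, both with trivial action.
\end{itemize}
Put $Z_j=V_j\times V_j'\times\langle\iota_j\rangle\times
\langle\theta_j\rangle\times S_{j+1}$, so that $Z$ is the direct sum of
$S_{j_0}$ and the $Z_j$.

Almost all of the torsion lies in the groups $V_j'$, which
Lemma~\ref{Lcounter} converts into distance with hardly any loss. But
the idempotent $\mu$ for $V_j'$ is too long a formula to be stored in a
small program. The purpose of $V_j$ is to compute it by a loop.

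\begin{lemma}\label{Lself}
If $j_0$ is large, there are a function $\zeta$ and an automaton over
$\QQ H(Z,\zeta)$ with seven vertices, whose series we denote by $\Phi$,
such that the following hold.
\begin{enumerate}[\normalfont(i)]
\item If $n_j\le\deg c<n_{j+1}$, then $\zeta(c)$ is $\theta_j$ or a
torsion element of $Z_j$. In each degree only finitely many values are
nontrivial, and the values in degree $n_j$ generate the group $Z_j$.
\item There are central projections $C_j$, nonzero projections $f_j$,
both with support in the torsion subgroup of $Z$, and integers
$\ell_j\to\infty$, such that
\[
C_j\,\Phi(t)=(1-\theta_j)f_j\,t^{\ell_j}\qquad\text{for all }j\ge j_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH_j$ be the automaton $\cH$ for $S=S_j$, $X=X_j$ and
$Y_i=y_i^{q_j}$. Its program and its element $\alpha=\alpha^{(j)}$ are
still to be chosen. Let $\Phi_j$ be its series, and put
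$\iota_j^\pm=\frac12(1\pm\iota_j)$. Form $\cA_j$ from $\cH_{j+1}$ by
adding a new source, with an edge labelled $\iota_j^+$ to the old source
and an edge labelled $\iota_j^-(1-\theta_j)$ to the sink. Then
\[
|\cA_j|(t)=t\,\bigl(\iota_j^-(1-\theta_j)+\iota_j^+\Phi_{j+1}(t)\bigr).
\]
Each of the twenty labels has the form $X_{j+1}^\epsilon u$, where $u$
commutes with $V_j$ and $V_j'$. Moreover $u$ is a formula of bounded
size in $\pm1$, $\frac12$, the elements $y_i^{\pm2\pi_jq_j}$, slots
filled from $Z_j$, and $(\alpha^{(j+1)})^{\pm1}$. The last two occur
once each in $\cA_j$.

Fix $1\ne v\in V_j'$, and put
\[
w=\tfrac12(1+v),\qquad \mu=\prod_{i=0}^{r_j-2}X_j^iwX_j^{-i}.
\]
Both $X_j$ and $X_j^{2R_j}$ act on $V_j'$ by generators of the
multiplicative group. In particular the $r_j-1$ conjugates of $v$ which
occur in $\mu$ are linearly independent. Since
$X_{j+1}=(X_j^{2R_j})^{2R_j'}$, we may apply Lemma~\ref{Lcounter} to
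$\cA_j$, with the module $V_j'$, the element $X_j^{2R_j}$, this $\mu$,
with $k=0$, and with $1$ in place of $w$. The labels of the resulting
automaton $\cA_j'$ are the elements $u$, and elements
$\pm\mu^\delta X_j^{2R_j\epsilon}$.

For large $j_0$ we have $r_j\le R_j$. So we may apply
Lemma~\ref{Lcounter} again, this time to $\cA_j'$, with the module
$V_j$, the element $X_j$, the above $w$, and $k=r_j-1$. For these
choices $W=\mu$. The resulting automaton $\cA_j''$ has at most
$20\cdot17^2$ edges, and its labels are formulas of size $O(s_j)$. They
are formulas in the sense of Lemma~\ref{Lprogram} for $\cH_j$, with
$\alpha^{(j+1)}$ as the symbol $\alpha'$. Each slot contains $\theta_j$
or a torsion element of $Z_j$. Thus $\cA_j''$ has size
$\sigma_j=O(s_j)$, with an absolute implied constant. By \eqref{Esizes}
we can take $j_0$ so large that $\pi_j\ge640\sigma_j^4$ and
$\sigma_j<4R_jR_j'$ for all $j\ge j_0$.

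The program of $\cH_{j+1}$ enters $\cA_j''$ only through the contents of
slots, so it does not affect the shape. We can therefore make our
choices without circularity, in the following order. Put
$\alpha^{(j_0)}=a_1$. For $j=j_0,j_0+1,\dots$ in turn, apply
Lemma~\ref{Lprogram} to the shape of $\cA_j''$. This determines the
program of $\cH_j$, the element $\alpha^{(j+1)}$, and elements $b_{j,k}$
and $c_{j,k}$. Once all the programs are known, so are the contents
$z_{j,k}$ of all the slots, and we put
\[
\zeta(c_{j,k})=b_{j,k}^{-1}z_{j,k}b_{j,k}.
\]
There is no conflict, because $c_{j,k}$ has degree $kn_j$ and
$n_j\le kn_j<n_{j+1}$. On finitely many further elements of degree $n_j$
let $\zeta$ take as values $\theta_j$ and the torsion elements of $Z_j$.
Put $\zeta=1$ everywhere else. Then (i) holds.

Combining Lemma~\ref{Lprogram} with the two applications of
Lemma~\ref{Lcounter}, we obtain
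\begin{equation}\label{Eself}
E_j\,\Phi_j(t)=e_j\,t^{2+L_j}\bigl(\iota_j^-(1-\theta_j)
+\iota_j^+\Phi_{j+1}(t^{L_j})\bigr).
\end{equation}
Here $L_j\ge1$, $E_j$ is a $\Lambda$-invariant idempotent of
$\QQ[S_j\times V_j\times V_j']$, and $e_j$ is a primitive idempotent of
the same algebra. Put
\[
\Phi=\Phi_{j_0},\qquad
C_j=E_j\iota_j^-\prod_{j_0\le i<j}E_i\iota_i^+,\qquad
f_j=e_j\iota_j^-\prod_{j_0\le i<j}e_i\iota_i^+ .
\]
The factors of $f_j$ belong to different direct summands of $Z$, so
$f_j\ne0$. Applying \eqref{Eself} for $j_0,\dots,j$ gives (ii), with
$\ell_j>j-j_0$.
\end{proof}

To obtain a transcendental dimension we shall exhibit uncountably many
dimensions, as Austin did in \cite{Austin}. For this we need to compare
the ranks of a matrix over different groups.

\begin{lemma}\label{Lspecial}
Let $\Theta$ be a torsion-free central subgroup of an amenable group
$G$, let $A$ be a matrix over $\CC G$, and let $\bar A$ be its image
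over $\CC[G/\Theta]$. Then $\rk_{G/\Theta}\bar A\le\rk_GA$.
\end{lemma}

\begin{proof}
Let $X\subseteq G/\Theta$ be finite. The complex matrix $\bar A_X$ is
obtained from the matrix $A_X$ over $\CC\Theta$ by applying the
augmentation. A nonzero minor of $\bar A_X$ thus comes from a nonzero
minor of $A_X$. The latter is a nonzero Laurent polynomial, so it is
invertible in the commutative ring $\cU(\Theta)$. Hence the rank of
$\bar A_X$ is at most $\rk_\Theta A_X$. Now apply
Lemma~\ref{Lfolner}(ii) to $\Theta\lhd G$ and to $1\lhd G/\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsharp}]
Take $H=H(Z,\zeta)$ from Lemma~\ref{Lself}. For an infinite set $I$ of
integers $\ge j_0$, put
\[
G_I=\bigl(H/\langle\theta_j\mid j\notin I\rangle\bigr)\times
\langle t\rangle,
\]
where $t$ has infinite order. Let $\phi\colon G_I\to\ZZ$ be the exponent
of $x$. We show that every $G=G_I$ satisfies (i)--(iii), and that some
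$G_I$ satisfies (iv).

The quotient of $G$ by the image of $Z$ is $(\ZZ\wr\Lambda)\times\ZZ$,
which is torsion-free and metabelian. So $G$ has derived length at most
$3$, and its torsion elements are those of $Z$. This proves (ii).

Let $F=\{a_1,y_1,y_2,t\}\cup S_{j_0}$. By \eqref{Ecomm} and
Lemma~\ref{Lself}(i), $G$ is generated by $F$ and $x$. Suppose
$n_j\le n<n_{j+1}$. On pairs of elements of $\Lambda$ with degrees in
$[0,n]$, the map $\beta$ takes values in the submodule
$S_{j_0}Z_{j_0}\cdots Z_j$. Hence every torsion element of $N_n$ lies in
this submodule, and
\[
\log_2m(n)\le\sum_{i=j_0}^{j}(r_i+s_i+1)+\sum_{i=j_0}^{j+1}\pi_i^2 .
\]
On the other hand
\[
\log_2n\ge\log_2n_j\ge\sum_{i=j_0}^{j-1}(r_i+s_i)\asymp j^{12}\log j .
\]
By \eqref{Esizes} we get
$\log_2m(n)\le\log_2n+O(j^{11}\log^2j)=(1+o(1))\log_2n$, which is (i).

Let $U$ be the $7\times7$ adjacency matrix of the automaton in
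Lemma~\ref{Lself}. Choose a rational $\gamma>0$ so small that the
absolute values of all the coefficients of $\gamma U$ have sum at most
$\frac12$, and put $A_0=1-\gamma tU$. This matrix is inverted over
$\cN(G)$ by a norm convergent geometric series. Let $\mathbf e$ be the
coordinate row of the source and $\mathbf e'$ the coordinate column of
the sink, and put $\Psi=\mathbf eA_0^{-1}\mathbf e'$. By
Lemma~\ref{Lself}(ii),
\begin{equation}\label{Epsi}
\Psi C_j=(\gamma t)^{\ell_j}(1-\theta_j)f_j .
\end{equation}
The real part of $A_0$ is at least $\frac12$, and this property passes
to diagonal entries and to Schur complements. So all the pivots in
Gaussian elimination are invertible in $\cN(G)$, and $A_0$ is invertible
over $\cD(G)$.

Let $Q$ be any ring containing $\CC G$ over which $A_0$ is invertible,
and suppose that $Q$ is flat as a right $\CC G$-module. Consider the map
of left modules
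\[
\CC G^7\oplus\CC G\longrightarrow\CC G^7,\qquad
(v,d)\longmapsto vA_0-d\,\mathbf e .
\]
After tensoring with $Q$, its kernel contains $(\mathbf eA_0^{-1},1)$.
By flatness there are finitely many pairs $(v_i,d_i)$ in the original
kernel with $1\in\sum_iQd_i$. In $\cN(G)$ we have
$d_i\Psi=v_i\mathbf e'$, so \eqref{Epsi} gives
\[
(\gamma t)^{\ell_j}\,d_i(1-\theta_j)f_j=v_i\mathbf e'\,C_j .
\]
The exponents of $t$ which occur in $d_i(1-\theta_j)f_j$ and in
$v_i\mathbf e'C_j$ are bounded independently of $j$, whereas
$\ell_j\to\infty$. Hence $d_i(1-\theta_j)f_j=0$ for all $i$, once $j$ is
large. It follows that $(1-\theta_j)f_j=0$ for all large $j$, which is
false for $j\in I$. So $Q$ is not flat, and in particular neither
$\cD(G)$ nor $\cU(G)$ is flat.

Suppose $\CC G$ had a classical ring of quotients. By
Lemma~\ref{Lfolner}(iii) it would be a subring of $\cD(G)$. It would be
division closed in $\cU(G)$, because $rs^{-1}$ can be invertible there
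only if $r$ is a non-zerodivisor. So it would equal $\cD(G)$, which is
not flat. This contradiction completes the proof of (iii).

Finally put
\[
A=\begin{pmatrix}A_0&\mathbf e'\\ \mathbf e&0\end{pmatrix}.
\]
Over $\cN(G_I)$ this matrix is equivalent to
$\operatorname{diag}(1,\dots,1,\Psi)$. As $C_j$ is a central projection,
\eqref{Epsi} gives
\[
\rk_{G_I}A=\rk_{G_I}\bigl((1-C_j)A\bigr)+7\tr C_j
+\rk_{G_I}\bigl((1-\theta_j)f_j\bigr).
\]
The traces of $C_j$ and $f_j$ do not depend on $I$. The last term is
$\tr f_j>0$ if $j\in I$, and $0$ otherwise. Suppose $I\subsetneq I'$,
and take $j\in I'\setminus I$. Lemma~\ref{Lspecial}, applied to
$(1-C_j)A$, shows that $\rk_{G_I}A<\rk_{G_{I'}}A$. A countably infinite
set has an uncountable chain of infinite subsets, so $\rk_{G_I}A$ takes
uncountably many values. One of them is transcendental, and clearing the
denominators of $A$ gives (iv).
\end{proof}

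\begin{proof}[Proof of Corollary \ref{Ctwins}]
Let $G=G_I$ be the group of Theorem~\ref{Tsharp}, let $T$ be its torsion
subgroup, and put $\overline G=G/T$. Modify $\zeta$ by moving each
nontrivial torsion value from its place, of degree $d$ say, to a
previously unused element of $\Lambda$ of degree $d^2$, distinct values
going to distinct elements. Leave the values $\theta_j$ where they are.
Let $G'$ be the group obtained from the modified function in the same
way as $G_I$ was obtained from $\zeta$.

The two functions agree modulo $T$. Hence $G'/T=\overline G$, with the
same action on $T$. The group $G'$ is again generated by $F$ and $x$. If
$n_j\le\sqrt n<n_{j+1}$, then its subgroup $N_n$ has all its torsion in
$S_{j_0}Z_{j_0}\cdots Z_j$. By the estimate in the proof of
Theorem~\ref{Tsharp}(i), the torsion growth of $G'$ is at most
$n^{1/2+o(1)}$. As $G'$ is solvable, Theorem~\ref{Tlinear} applies.
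\end{proof}

\begin{remark}
Theorem~\ref{Tlinear} does not depend on the torsion being normal. The
group $\ZZ\wr G'$ also has torsion growth at most $n^{1/2+o(1)}$, so it
satisfies all the conclusions of that theorem. It contains an infinite
locally finite subgroup, but it has no nontrivial locally finite normal
subgroup, since such a subgroup would centralize the base group.
\end{remark}

\end{document}
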